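\documentclass[12pt,reqno]{amsart}

\usepackage[vmargin=1in,hmargin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SSS}{\mathcal S}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F_{\sigma}}
\newcommand{\Cb}{\mathcal C^{\infty}_b}
\newcommand{\Conf}{\operatorname{Conf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the characterisation of $S(M,g)$]{A short proof of the time-frequency characterisation of the Weyl-H\"ormander classes}
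\author{Claude}
\date{Autonomous unpublished manuscript}

\frenchspacing

\begin{abstract}
We give a short, self-contained proof of the theorem of Pilipovi\'c and Prangoski which characterises the symbol classes $S(M,g)$ by the decay of matrix coefficients on time-frequency shifts. For this purpose, we show that at every point some member of a non-degenerate family of windows is uniformly bounded from below, and we recover the symbol by dividing by that member. The proof needs no modulation spaces, change of window or partition of unity, and it removes the symplectic assumption on the auxiliary inner product.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{sj1,sj2}, Sj\"ostrand introduced an algebra of pseudo-differential operators and showed that its elements can be recognised from their action on the time-frequency shifts of a Gaussian. Gr\"ochenig \cite{Gr} later placed this result in the theory of modulation spaces, and Gr\"ochenig and Rzeszotnik \cite[Theorem 6.2]{GR} derived a counterpart for smooth symbols. Given $\chi\in\SSS(\RR^n)\backslash\{0\}$, a tempered distribution $a$ belongs to $S^0_{0,0}(\RR^{2n})$ exactly when
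\begin{equation}\label{euclid}
|\langle a^w\pi(X)\chi,\overline{\pi(\Xi)\chi}\rangle|\leq C_N(1+|X-\Xi|)^{-N},\quad X,\Xi\in\RR^{2n},\ N\in\NN,
\end{equation}
where $\pi(x,\xi)\chi(y)=e^{2\pi i\xi y}\chi(y-x)$; see \cite{BC} for a weighted version. Pilipovi\'c and Prangoski \cite[Theorem 5.6]{PP} extended this characterisation to all of the Weyl-H\"ormander classes $S(M,g)$ \cite{Ho,Ho3}; their work is surveyed in \cite{PTT}. The purpose of this article is to give a short proof of their theorem in its full generality (Theorem \ref{main}). In particular, the metric, the weight and the family of windows are only assumed to be measurable, and the windows need not have compact support.

The proof in \cite{PP}, which is the only one we know of, writes the matrix coefficients as Fourier transforms of the products $a\overline{\varphi_X}$, where $\{\varphi_X\}$ is a confined family of windows. It characterises $S(M,g)$ by the decay of these transforms when the family is a specially constructed partition of unity \cite[Proposition 5.1]{PP}. It then has to pass to the family which appears in the theorem. This is the long part: it uses a geometric short-time Fourier transform, its adjoint and inversion formula, and kernel estimates showing that the associated modulation spaces do not depend on the window \cite[Sections 3 and 4]{PP}.

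Our idea is to keep the given windows throughout. Confinement bounds $\int|\varphi_X(Y)|dv_g(X)$ from above, while non-degeneracy bounds $\int|\varphi_X(Y)|^2dv_g(X)$ from below. Hence, for each $Y$ there is $X$ with $|\varphi_X(Y)|\geq c$. For such $X$, confinement forces $g_X$ and $M(X)$ to be comparable with $g_Y$ and $M(Y)$. All of the symbol estimates at $Y$ now follow by dividing $a\overline{\varphi_X}$ by $\overline{\varphi_X}$. This observation is our contribution, and it replaces both the partition of unity and the change of window. The modulation spaces of \cite{PP} have their own interest, and we do not reprove the results about them.

The remaining ingredients are known, and we include their short proofs. Confined families are due to Bony and Lerner \cite{BL}. Lemma \ref{compare}, the bound \eqref{lone} and Proposition \ref{local} $(i)$ are standard in their theory; see \cite{BCh}, \cite[Chapter 2]{Le} and \cite[Lemma 2.2]{PP}. The formula for the matrix coefficients comes from \cite[Lemma 3.1]{Gr}, and its rescaled form is also the starting point in \cite{PP}. Division by a non-vanishing function is of course a classical device (cf. \cite[Lemma 2.4]{Ho}). It is used together with Fourier inversion in the proof of \cite[Proposition 5.1]{PP} to show that the symbol is smooth, the estimates there being obtained by integrating over the partition of unity.

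The article has the following structure. Section \ref{prelim} fixes the notation and contains the only estimate on H\"ormander metrics that we need. In Section \ref{families} we prove the pointwise lower bound for non-degenerate families. Section \ref{diag} contains the division argument and the theorem. Subsection \ref{conseq}, which is not needed for the theorem, gives a discrete variant.

To illustrate the method, we show here that \eqref{euclid} implies $a\in S^0_{0,0}(\RR^{2n})$. Let $\Phi$ be the Wigner function of $\chi$ and pick $Z_0$ with $\Phi(Z_0)\neq0$. The bounds \eqref{euclid} say that the Fourier transform of $a\Phi(\cdot-X)$ decays rapidly, uniformly in $X$. Thus every derivative of this product is bounded uniformly in $X$. Given $Y$, take $X=Y-Z_0$ and divide by $\Phi(\cdot-X)$ near $Y$. The resulting bounds on the derivatives of $a$ at $Y$ do not depend on $Y$.

\section{Preliminaries}\label{prelim}

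We work in the setting of \cite{PP}. The phase space is $W=V\times V'$, where $V$ is a real vector space of dimension $n$, and its symplectic form is $[(x,\xi),(y,\eta)]=\langle\xi,y\rangle-\langle\eta,x\rangle$. We fix dual Lebesgue measures on $V$ and $V'$ and write $dX$ for their product. Measurable always means Lebesgue measurable, and the pairing of distributions with test functions is bilinear. We write $\mathcal O_{\mathcal M}(W)$ for the multipliers of $\SSS(W)$ and $\Cb(W)$ for the Fr\'echet space of smooth functions which are bounded together with all of their derivatives.

The symplectic Fourier transform $\FF u(H)=\int_We^{-2\pi i[H,Y]}u(Y)dY$ is a continuous involution on $\SSS(W)$ and on $\SSS'(W)$. If $u\in\SSS'(W)$ and $\psi\in\SSS(W)$, then $\FF(u\psi)$ is the continuous function $H\mapsto\langle u,e^{-2\pi i[H,\cdot]}\psi\rangle$. The Weyl quantisation of $b\in\SSS'(W)$ is given by $\langle b^w\chi_1,\overline{\chi_2}\rangle=\langle b,\WW(\chi_1,\chi_2)\rangle$, $\chi_1,\chi_2\in\SSS(V)$, where
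$$
\WW(\chi_1,\chi_2)(y,\eta)=\int_Ve^{-2\pi i\langle\eta,t\rangle}\chi_1(y+t/2)\overline{\chi_2(y-t/2)}dt
$$
is the Wigner function. The latter belongs to $\SSS(W)$ and is real-valued when $\chi_1=\chi_2$. The time-frequency shifts are $\pi(x,\xi)\chi=e^{2\pi i\langle\xi,\cdot\rangle}\chi(\cdot-x)$.

Let $X\mapsto g_X$, $X\in W$, be a measurable family of positive-definite quadratic forms on $W$, and set $|T|_X:=g_X(T)^{1/2}$ and $g^{\sigma}_X(T):=\sup_{S\neq0}[T,S]^2/g_X(S)$. We call $g$ a \textit{H\"ormander metric} if there are $C_0\geq1$, $r_0>0$ and $N_0\geq0$ such that, for all $X,Y\in W$ and $T\neq0$,
\begin{align*}
&|X-Y|_X\leq r_0\ \Rightarrow\ (g_X(T)/g_Y(T))^{\pm1}\leq C_0&&\mbox{(slow variation)},\\
&(g_X(T)/g_Y(T))^{\pm1}\leq C_0(1+g^{\sigma}_X(X-Y))^{N_0}&&\mbox{(temperance)},\\
&g_X(T)\leq g^{\sigma}_X(T)&&\mbox{(uncertainty principle)}.
\end{align*}
A measurable $M:W\rightarrow(0,\infty)$ is a \textit{$g$-admissible weight with slow variation constant} $r>0$ if, after possibly enlarging $C_0$ and $N_0$, the first two conditions hold with $M(X)/M(Y)$ in place of $g_X(T)/g_Y(T)$ and $r$ in place of $r_0$. We fix such $g$ and $M$ for the rest of the article. We set $dv_g(X):=(\det g_X)^{1/2}dX$, the determinant being computed in a symplectic basis.

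For $u$ smooth near $Y$, denote the size of its $k$-th derivative at $Y$, measured with the metric at $X$, by
$$
|u|_{k,X}(Y):=\sup\{|\partial_{T_1}\ldots\partial_{T_k}u(Y)|\,:\,|T_1|_X,\ldots,|T_k|_X\leq1\},\quad k\in\NN=\{0,1,\ldots\}.
$$
The class $S(M,g)$ consists of the smooth functions $a$ such that $|a|_{k,Y}(Y)\leq C_kM(Y)$ for all $Y\in W$ and $k\in\NN$. By temperance $M$ is polynomially bounded, so $S(M,g)\subseteq\SSS'(W)$.

\subsection{A comparison lemma for H\"ormander metrics}

Set $\rho:=\min\{r_0,r\}$ and
$$
U_X:=\{Z\in W\,:\,|Z-X|_X\leq\rho\},\qquad D(X,Y):=1+\min_{Z\in U_X}g^{\sigma}_X(Y-Z).
$$
One power of $D$ controls every change of base point that we will make.

\begin{lemma}\label{compare}
There are $C_1,N_1\geq1$ such that $\Delta=\Delta(X,Y):=C_1D(X,Y)^{N_1}$ satisfies
\begin{equation}\label{delta}
(|T|_X/|T|_Y)^{\pm1}\leq\Delta,\qquad(M(X)/M(Y))^{\pm1}\leq\Delta,\qquad1+|X-Y|_X\leq\Delta,
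\end{equation}
for all $X,Y\in W$ and $T\neq0$.
\end{lemma}

\begin{proof}
Let $Z\in U_X$ attain the minimum in $D=D(X,Y)$. Slow variation gives $g_Z\geq C_0^{-1}g_X$. Hence $g^{\sigma}_Z\leq C_0g^{\sigma}_X$ and $1+g^{\sigma}_Z(Z-Y)\leq C_0D$. Passing from $X$ to $Z$ by slow variation and from $Z$ to $Y$ by temperance, we see that $(g_X(T)/g_Y(T))^{\pm1}$ and $(M(X)/M(Y))^{\pm1}$ are at most $C_0^2(C_0D)^{N_0}$. Finally, the uncertainty principle gives $|X-Y|_X\leq\rho+|Z-Y|_X\leq\rho+D^{1/2}$.
\end{proof}

\section{Confined families of symbols}\label{families}

\begin{definition}
Let $\Gamma\subseteq W$. A family $\varphi_X\in\SSS(W)$, $X\in\Gamma$, is \textit{uniformly confined} if $D(X,Y)^m|\varphi_X|_{k,X}(Y)$ is bounded on $\Gamma\times W$ for all $k,m\in\NN$. Equivalently,
\begin{equation}\label{conf}
|\varphi_X|_{k,X}(Y)\leq B_{k,m}\Delta(X,Y)^{-m},\quad X\in\Gamma,\ Y\in W,\ k,m\in\NN,
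\end{equation}
with some constants $B_{k,m}$. A map $\boldsymbol{\varphi}:W\rightarrow\SSS(W)$, $X\mapsto\varphi_X$, belongs to $\Conf_g(W;\rho)$ if it is strongly measurable (an a.e. limit of measurable simple functions) and uniformly confined on some $\Gamma$ of full measure, i.e. whose complement is a nullset. It is \textit{non-degenerate} if, in addition,
$$
c_{\boldsymbol{\varphi}}:=\inf_{Y\in W}\int_W|\varphi_X(Y)|^2dv_g(X)>0.
$$
\end{definition}

These are the notions of \cite[Definitions 3.3 and 3.6]{PP}. Confinement is expressed there by countably many essential suprema over $X$, and one obtains $\Gamma$ by removing the union of the exceptional nullsets. The next lemma is the key to our proof.

\begin{lemma}\label{peaklemma}
Let $\boldsymbol{\varphi}\in\Conf_g(W;\rho)$ be non-degenerate and let $\Gamma\subseteq W$ have full measure. Then there is $c>0$ such that
\begin{equation}\label{peak}
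\mbox{for every } Y\in W \mbox{ there is } X\in\Gamma \mbox{ with } |\varphi_X(Y)|\geq c.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{delta}, we have $(\det g_X)^{1/2}\leq\Delta^{2n}(\det g_Y)^{1/2}$ and $1+|X-Y|_Y\leq\Delta^2$. Hence \eqref{conf}, which holds for almost all $X$, gives
\begin{equation}\label{lone}
\int_W|\varphi_X(Y)|dv_g(X)\leq B_{0,6n+2}\int_W\frac{(\det g_Y)^{1/2}dX}{(1+|X-Y|_Y)^{2n+1}}=:B.
\end{equation}
Passing to $g_Y$-orthonormal coordinates centred at $Y$ shows that $B$ is finite and independent of $Y$. Consequently,
$$
c_{\boldsymbol{\varphi}}\leq\int_{\Gamma}|\varphi_X(Y)|^2dv_g(X)\leq B\sup_{X\in\Gamma}|\varphi_X(Y)|,\quad Y\in W,
$$
and we can take $c=c_{\boldsymbol{\varphi}}/(2B)$.
\end{proof}

\section{Almost diagonalisation}\label{diag}

\subsection{Local description of $S(M,g)$}

Fix any inner product on $W$, with norm $|\cdot|$. Let $A_X$ be the symmetric positive-definite operator on $W$ such that
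$$
|A_XT|=|T|_X,\quad T\in W.
$$
Thus $A_X=(L^{-1}Q_X)^{1/2}$, where $L,Q_X:W\rightarrow W'$ are the isomorphisms induced by the inner product and by $g_X$. The map $X\mapsto A_X$ is measurable, since the square root is continuous. Given $a\in\SSS'(W)$ and $\varphi_X\in\SSS(W)$, we define the rescaled local piece $a_X\in\SSS'(W)$ by
\begin{equation}\label{piece}
a_X(Z):=M(X)^{-1}(a\overline{\varphi_X})(X+A_X^{-1}Z).
\end{equation}

\begin{proposition}\label{local}
Let $a\in\SSS'(W)$ and let $\varphi_X$, $X\in\Gamma$, be uniformly confined.
\begin{itemize}
\item[$(i)$] If $a\in S(M,g)$, then $\{a_X\,:\,X\in\Gamma\}$ is bounded in $\SSS(W)$.
\item[$(ii)$] If $\{a_X\,:\,X\in\Gamma\}$ is a bounded subset of $\Cb(W)$ and \eqref{peak} holds for some $c>0$, then $a\in S(M,g)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $Y=X+A_X^{-1}Z$, so that $|Z|=|X-Y|_X$. When $a_X$ is smooth, the chain rule shows that its $k$-th derivative at $Z$ has norm $M(X)^{-1}|a\overline{\varphi_X}|_{k,X}(Y)$ with respect to $|\cdot|$. All constants below are independent of $X$ and $Y$.

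We first prove $(i)$. By \eqref{delta}, $|a|_{j,X}(Y)\leq\Delta^j|a|_{j,Y}(Y)\leq C_j\Delta^{j+1}M(X)$. The Leibniz rule and \eqref{conf} then give, for all $k,m\in\NN$,
$$
M(X)^{-1}|a\overline{\varphi_X}|_{k,X}(Y)\leq C_{k,m}\Delta^{-m}\leq C_{k,m}(1+|Z|)^{-m},
$$
which is the claim.

To prove $(ii)$, fix $Y\in W$ and choose $X\in\Gamma$ with $|\varphi_X(Y)|\geq c$. By \eqref{conf}, this choice forces
\begin{equation}\label{near}
\Delta(X,Y)\leq B_{0,1}/c.
\end{equation}
By assumption, $a\overline{\varphi_X}$ is smooth and $|a\overline{\varphi_X}|_{k,X}(Y)\leq C_kM(X)$ for all $k$. As $\varphi_X(Y)\neq0$, the distribution $a$ is smooth near $Y$. In the Leibniz formula for $a\overline{\varphi_X}$, we isolate the term in which all derivatives fall on $a$ and obtain
$$
c\,|a|_{k,X}(Y)\leq C_kM(X)+\sum_{j<k}\binom{k}{j}B_{k-j,0}\,|a|_{j,X}(Y).
$$
By induction on $k$, $|a|_{k,X}(Y)\leq C'_kM(X)$. Now \eqref{delta} and \eqref{near} yield
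$$
|a|_{k,Y}(Y)\leq\Delta^k|a|_{k,X}(Y)\leq(B_{0,1}/c)^{k+1}C'_kM(Y).
$$
Since $Y$ is arbitrary, $a\in S(M,g)$.
\end{proof}

\subsection{Characterisation of $S(M,g)$}

For $X\in W$ and $f\in\SSS'(W)$, set $\Psi_Xf:=f\circ A_X^{-1}$, that is,
$$
\langle\Psi_Xf,\psi\rangle=\det A_X\,\langle f,\psi\circ A_X\rangle,\quad\psi\in\SSS(W).
$$
This is the operator denoted by $\Psi^{g,L}_X$ in \cite{PP}.

\begin{theorem}[Pilipovi\'c and Prangoski]\label{main}
Let $g$ be a H\"ormander metric and $M$ a $g$-admissible weight, with slow variation constants $r_0$ and $r$. Let $a\in\SSS'(W)$, $\chi\in\SSS(V)$ and $\theta_X\in\mathcal O_{\mathcal M}(W)$, $X\in W$. Set
\begin{equation}\label{window}
\varphi_X(Y):=\overline{\theta_X(Y)}\,\WW(\chi,\chi)(A_X(Y-X)),\quad X,Y\in W,
\end{equation}
and assume that $\boldsymbol{\varphi}:X\mapsto\varphi_X$ belongs to $\Conf_g(W;\min\{r_0,r\})$. Then the first of the following conditions implies the second:
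\begin{itemize}
\item[$(i)$] $a\in S(M,g)$;
\item[$(ii)$] for every $N\in\NN$, the function
\begin{multline*}
(X,\Xi)\mapsto M\left(\tfrac{X+\Xi}{2}\right)^{-1}\left(1+g_{\frac{X+\Xi}{2}}(X-\Xi)\right)^N\\
\cdot\left\langle\left(\Psi_{\frac{X+\Xi}{2}}(a\theta_{\frac{X+\Xi}{2}})\right)^w\pi\left(A_{\frac{X+\Xi}{2}}X\right)\chi,\overline{\pi\left(A_{\frac{X+\Xi}{2}}\Xi\right)\chi}\right\rangle
\end{multline*}
is in $L^{\infty}(W\times W)$.
\end{itemize}
When $\boldsymbol{\varphi}$ is non-degenerate, the two conditions are equivalent.
\end{theorem}

\begin{remark}
In \cite[Theorem 5.6]{PP} it is also assumed that $\sigma^{-1}L$ is symplectic, where $\sigma:W\rightarrow W'$ is induced by the symplectic form. Here the inner product is arbitrary.
\end{remark}

\begin{proof}
We first express $(ii)$ in terms of the pieces \eqref{piece}. For $Z=(z,\zeta)$, $H=(h,\kappa)$ and $Y=(y,\eta)$, the substitution $s=t+h$ gives
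\begin{align*}
\WW&(\pi(Z-H/2)\chi,\pi(Z+H/2)\chi)(Y)\\
&=e^{-2\pi i\langle\kappa,y\rangle}\int_Ve^{-2\pi i\langle\eta-\zeta,t\rangle}\chi\left(y-z+\tfrac{t+h}{2}\right)\overline{\chi\left(y-z-\tfrac{t+h}{2}\right)}dt\\
&=\omega(Z,H)\,e^{-2\pi i[H,Y-Z]}\,\WW(\chi,\chi)(Y-Z),
\end{align*}
where $\omega(Z,H):=e^{-2\pi i\langle\kappa,z\rangle}$. Let $K(X,T)$ be the value of the dual pairing in $(ii)$ at the point $(X-T/2,X+T/2)$. We take $Z=A_XX$ and $H=A_XT$ above and pair with $\Psi_X(a\theta_X)$. As $\WW(\chi,\chi)$ is real-valued, we obtain
\begin{equation}\label{key}
\begin{aligned}
K(X,T)&=\omega(A_XX,A_XT)\det A_X\,\big\langle a,e^{-2\pi i[A_XT,A_X(\cdot-X)]}\,\overline{\varphi_X}\big\rangle\\
&=\omega(A_XX,A_XT)\,M(X)\,\FF a_X(A_XT).
\end{aligned}
\end{equation}
The right-hand side of the first line is a continuous function of $(X,T,A_X,\varphi_X)\in W\times W\times\operatorname{GL}(W)\times\SSS(W)$, because $(\ell,\psi)\mapsto e^{i\ell}\psi$ is continuous from $W'\times\SSS(W)$ to $\SSS(W)$. Hence $K$ is measurable on $W\times W$ and continuous in $T$ for each $X$. Our change of variables is linear and invertible, so the functions in $(ii)$ are measurable. Since $|\omega|=1$ and $g_X(T)=|A_XT|^2$, the condition $(ii)$ means that each of the functions
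$$
(X,T)\mapsto(1+|A_XT|^2)^N|\FF a_X(A_XT)|,\quad N\in\NN,
$$
is essentially bounded. By Fubini's theorem and the continuity in $T$, an essential bound holds for all $T$ once $X$ lies outside a nullset. Taking the union of these nullsets over $N$, we see that $(ii)$ is equivalent to the existence of a set $\Gamma$ of full measure such that
\begin{equation}\label{decay}
\sup_{X\in\Gamma}\,\sup_{H\in W}\,(1+|H|^2)^N|\FF a_X(H)|<\infty,\quad N\in\NN.
\end{equation}

Assume $(i)$ and let $\Gamma$ be a set of full measure on which $\boldsymbol{\varphi}$ is uniformly confined. By Proposition \ref{local} $(i)$, $\{a_X\,:\,X\in\Gamma\}$ is bounded in $\SSS(W)$. So is its image under $\FF$, and \eqref{decay} follows.

Conversely, assume that \eqref{decay} holds and that $\boldsymbol{\varphi}$ is non-degenerate. After removing a nullset from $\Gamma$, we may suppose that $\boldsymbol{\varphi}$ is uniformly confined on $\Gamma$. Differentiating the inversion formula $a_X(Z)=\int_We^{2\pi i[H,Z]}\FF a_X(H)dH$ under the integral sign, we see that $\{a_X\,:\,X\in\Gamma\}$ is bounded in $\Cb(W)$. Lemma \ref{peaklemma} provides \eqref{peak}, and Proposition \ref{local} $(ii)$ gives $a\in S(M,g)$.
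\end{proof}

\subsection{A consequence of the proof of Theorem \ref{main}}\label{conseq}

Proposition \ref{local} involves no integration over $\Gamma$. For compactly supported windows, this allows us to test only countably many matrix coefficients.

Let $\theta\in\mathcal C^{\infty}(W)$ be supported in the ball $\{|Z|\leq\rho\}$ and set $\theta_X:=\theta(A_X(\cdot-X))$. Let $\chi\in\SSS(V)$ and $\varepsilon>0$ be such that $\phi:=\overline{\theta}\,\WW(\chi,\chi)$ has no zeros in $\{|Z|\leq\varepsilon\}$. Choose a countable $\Gamma\subseteq W$ such that the balls $\{Y\,:\,|Y-X|_X<\varepsilon\}$, $X\in\Gamma$, cover $W$. Finally, let $\Lambda$ be a lattice in $W$ which is so fine that its dual $\Lambda^{\circ}:=\{Z\,:\,[H,Z]\in\ZZ\mbox{ for all }H\in\Lambda\}$ has no point with $0<|Z|\leq2\rho$.

\begin{corollary}
With these choices, $a\in\SSS'(W)$ belongs to $S(M,g)$ if and only if for every $N\in\NN$ there is $C_N>0$ such that
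$$
\left|\left\langle(\Psi_X(a\theta_X))^w\pi(A_XX-H/2)\chi,\overline{\pi(A_XX+H/2)\chi}\right\rangle\right|\leq C_NM(X)(1+|H|)^{-N}
$$
for all $X\in\Gamma$ and $H\in\Lambda$.
\end{corollary}

\begin{remark}
As in Theorem \ref{main}, the operator is localised and rescaled according to $X$. The corollary is therefore not a statement about the matrix of $a^w$ in one fixed frame, and we do not claim that it settles the question on discrete characterisations raised in \cite{PP}.
\end{remark}

\begin{proof}
The windows \eqref{window} are $\varphi_X=\phi(A_X(\cdot-X))$. They satisfy $|\varphi_X|_{k,X}\leq C_k$ and are supported in $U_X$, where $D(X,\cdot)=1$, so they are uniformly confined. The covering property gives \eqref{peak}. By \eqref{key}, the left-hand side of the stated inequality equals $M(X)|\FF a_X(H)|$, and necessity follows from Proposition \ref{local} $(i)$.

For the converse, note that $a_X$ is supported in the ball $\{|Z|\leq\rho\}$, whose translates by $\Lambda^{\circ}$ are pairwise disjoint. In a neighbourhood of this ball, $a_X$ thus equals its $\Lambda^{\circ}$-periodisation, which has the Fourier series
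$$
\operatorname{vol}(W/\Lambda^{\circ})^{-1}\sum_{H\in\Lambda}\FF a_X(H)\,e^{2\pi i[H,\cdot]}.
$$
The coefficients decay rapidly, uniformly in $X\in\Gamma$. Hence $\{a_X\,:\,X\in\Gamma\}$ is bounded in $\Cb(W)$ and Proposition \ref{local} $(ii)$ applies.
\end{proof}

\end{document}
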